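\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,xspace}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\cm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}\newcommand{\fh}{\mathfrak h}
\newcommand{\cC}{\mathscr C}
\newcommand{\cV}{\mathcal V}\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\tf}{\tilde f}\newcommand{\hR}{\widehat R}
\newcommand{\hPhi}{\hat\Phi}
\newcommand{\De}{\Delta}\newcommand{\hDe}{\hat\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\Crit}{\operatorname{Crit}}\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Id}{\operatorname{Id}}\newcommand{\Der}{\operatorname{Der}}
\newcommand{\LRAP}{$\mathscr{LR}$.AP\xspace}

\newtheorem{Lemma}{Lemma}[section]
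\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}\ }

\title[A criterion for left-right Artin approximation]
{A criterion for left-right Artin approximation of analytic maps,
and a converse to Shiota's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Analytic map-germs $(\CC^n,o)\to(\CC^m,o)$ can be left-right equivalent
formally without being so analytically. Shiota and Kerner gave sufficient
conditions for the left-right Artin approximation (\LRAP), the basic one
being finite singularity type. We obtain necessary conditions and exact
criteria.
\begin{itemize}
\item If the dimension of the formal discriminant of a map exceeds the rank
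of the map on its critical locus, then the formal class of the map splits
into continuum many analytic classes.
\item For a large class of maps, \LRAP holds if and only if the dimension of
the discriminant equals this rank. The class contains all maps of finite
singularity type, all maps with two-dimensional source, and the general
members of every contact class.
\item For $n\ge2$ and $m\ge3$, some finite jet of $f$ guarantees \LRAP if and
only if $f$ is of finite singularity type. We also determine all the contact
classes on which \LRAP holds.
\end{itemize}
The obstruction is proved by comparing the metric entropy of bounded
coordinate changes with the number of polynomials that almost vanish on the
critical values.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{The left-right approximation}
Put $X=(\CC^n,o)$, $Y=(\CC^m,o)$ and take analytic maps $f,\tf:X\to Y$. For
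the right and the contact groups, formal equivalence of $f,\tf$ implies
analytic equivalence, by Artin's theorem \cite{Artin}. That theorem does not
cover the left-right equation
\begin{equation}\label{Eq.LR}
 \Phi_Y\circ f=\tf\circ\Phi_X ,
\end{equation}
whose two unknowns depend on different variables. Following \cite{Kerner}, we
say that {\em \LRAP holds for $f$} if, for every analytic $\tf$ and every
$k$, each solution of \eqref{Eq.LR} in formal automorphisms has the same
$k$-jet as a solution in analytic automorphisms. (Only invertible solutions
are considered in this paper.)

The main earlier results are these.
\begin{itemize}
\item If both $f$ and $\tf$ are Nash, then formal solutions are approximated
by Nash solutions, \cite{Shiota.2010}, \cite{Kerner}. Stronger versions, also
for quivers of maps, are in \cite{Kerner.Further}.
\item Shiota \cite{Shiota.1998} proved \LRAP for real-analytic maps of finite
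singularity type. Kerner \cite{Kerner} treats other fields and singular
spaces, and introduces the weaker sufficient condition of weakly-finite
singularity type.
\item Shiota exhibited two maps $(\RR^2,o)\to(\RR^4,o)$ that are equivalent
formally and not analytically, \cite{Shiota.1998}, \cite{Shiota.2010}. They
are built from Gabrielov's example \cite{Gabrielov.71}.
\end{itemize}
This leaves the question of which maps satisfy \LRAP. In particular, is
finite singularity type just a convenient assumption, with failure confined
to a few special examples?

\subsection{The inverse approximation and the three ranks}
For the corresponding linear problem the answer is classical. A morphism
$\varphi:A\to B$ of analytic algebras, with $B$ a domain, satisfies
$\hat\varphi(\hat A)\cap B=\varphi(A)$ if and only if it is {\em regular},
i.e.\ its generic rank equals the dimension of its formal (equivalently,
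analytic) image. This is due to Gabrielov, Eakin--Harris and Izumi,
\cite{Gabrielov.73}, \cite{EH}, \cite{Izumi.89}; see also \cite{BCR}.

This criterion does not decide the left-right problem. A divergent change of
the target can be compensated by a formal symmetry of $f$, and the group of
these symmetries is in general unknown. Moreover, every generically
submersive map is regular, while many such maps will be seen to violate
\LRAP.

The relevant morphism is the restriction of $f$ to the locus $\Crit$ where
$\operatorname{rank}df<m$. Let $r(f)$ be the largest generic rank of $f$ on a
component of $\Crit$. Let $\De$, resp.\ $\hDe$, be the smallest analytic,
resp.\ formal, subgerm of $Y$ into which $f$ sends $\Crit$. One has $r(f)<m$
and $r(f)\le\dim\hDe\le\dim\De$.

\subsection{Results}
\subsubsection{The obstruction}
The first result applies to arbitrary maps.

\smallskip\noindent{\bf Theorem \ref{Thm.Obstruction}.} {\em If
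$\dim\hDe>r(f)$, then the analytic maps formally equivalent to $f$ fall into
continuum many analytic classes.}

\smallskip\noindent
In particular, every non-regular map violates \LRAP. The simplest one is
Osgood's map $(u,uv,uve^v)$.

\subsubsection{The criterion}
For the maps that we call {\em mild} (Definition \ref{Def.Mild}) there is no
other obstruction. All maps of finite singularity type are mild, and so are
all maps with $n\le2$. So is every map that is sufficiently generic outside
of its central fibre $V(f)=f^{-1}(o)$, however singular this fibre is.

\smallskip\noindent{\bf Theorem \ref{Thm.Criterion}.} {\em A mild map
satisfies \LRAP if and only if $\dim\De=r(f)$.}

\smallskip\noindent
E.g.\ a map $(\CC^2,o)\to(\CC^m,o)$ satisfies \LRAP exactly when its image
lies in an analytic germ of dimension at most two.

\subsubsection{The converse to Shiota's theorem}
Recall that $f$ is of {\em finite singularity type} if
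$\Crit\cap V(f)\subseteq\{o\}$. This condition is characterized by
approximation.

\smallskip\noindent{\bf Theorem \ref{Thm.Converse}.} {\em For $n\ge2$ and
$m\ge3$ the following are equivalent:
\begin{itemize}
\item $f$ is of finite singularity type;
\item for some $k$, all maps with the same $k$-jet as $f$ satisfy \LRAP;
\item all unfoldings of $f$ satisfy \LRAP.
\end{itemize}}

One can also fix the ideal $(f)$ instead of a jet. Then a gradient
inequality appears. Put $\nu(x):=\min_{|\lambda|=1}|\lambda\cdot df(x)|$, the
minimum over row vectors $\lambda\in\CC^m$. For $f\ne0$ and $z\in V(f)$ put
\begin{equation}\label{Eq.kappa}
 \kappa(z):=\limsup_{x\to z,\ x\notin V(f)}\frac{|f(x)|}{\nu(x)}\in[0,\infty].
\end{equation}
{\bf Theorem \ref{Thm.Contact}.} {\em Let $m\ge3$ and $f\neq0$. All maps
contact equivalent to $f$ satisfy \LRAP if and only if $\kappa(z)\to0$ as
$z\to o$ in $V(f)\setminus\{o\}$.}

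\subsubsection{What remains open}
We do not obtain a criterion for individual non-mild maps. For them the
condition $\dim\De=r(f)$ is not sufficient, see Example \ref{Ex.Nonmild}.
Singular spaces and positive characteristic are not treated.

\subsection{On the proofs}
\begin{itemize}
\item (Theorem \ref{Thm.Obstruction}) Many polynomials of degree $D$ are
extremely small on the critical values. As in \cite{Gabrielov.71}, their sums
give divergent changes of the target that keep $f$ convergent along $\Crit$.
The difficulty is to prove that the resulting maps are inequivalent. We find
exponentially many (in $D$) perturbations that are orthogonal to the
infinitesimal symmetries of $f$. At the relevant precision there are only
$\exp O(\log^{m+1}D)$ bounded coordinate changes, too few to account for all
of them. Arguments by metric entropy go back to Kolmogorov and Vitushkin, see
\cite{KT}.
\item (Theorem \ref{Thm.Criterion}) Gabrielov's theorem makes both
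discriminants convergent. Vector fields tangent to $\De$ lift along folds, a
classical fact, see e.g.\ \cite{BdPW}. Where they do not lift, we combine the
module argument of \cite[\S3.2]{Kerner} with the one-variable nested
approximation of \cite{DL}.
\item (Theorems \ref{Thm.Converse} and \ref{Thm.Contact}) We arrange that
critical points outside of $V(f)$ accumulate along a curve in $V(f)$. The
limit directions of their values can then be moved independently, which
forces $\dim\hDe=m$.
\end{itemize}

\section{Definitions and preliminaries}

\subsection{Notation}\label{Sec.Notation}
\begin{enumerate}[\bf i.]
\item Put $R_X=\CC\{x\}$, $R_Y=\CC\{y\}$. Maximal ideals are denoted by
$\cm$, completed rings and modules by hats, and $f^\sharp(F):=F\circ f$.
Membership of a vector in an ideal is meant componentwise. ``Equivalent''
means left-right equivalent. For submersions \LRAP is immediate, so we assume
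$o\in\Crit$.

\item The critical module is $\cC:=R_X^{m}/df\cdot R_X^{n}$. Let
$J\subseteq\cm$ be the ideal of $m\times m$ minors of $df$. Then
$\Crit=V(J)=\operatorname{Supp}\cC$, taken reduced. Unlike \cite{Kerner}, we
keep the smooth target. Thus $\Crit=X$ when the generic rank of $f$ is less
than $m$. For $n\ge m$, a {\em fold} is a point near which $f$ is equivalent
to $(x_1,\dots,x_{m-1},x_m^2+\dots+x_n^2)$.

\item For a reduced subgerm $Z\subseteq X$, the analytic image $\De_Z$ and
the formal image $\hDe_Z$ are defined by the kernels of $R_Y\to R_Z$ and
$\hR_Y\to\hR_Z$. Thus $\De=\De_{\Crit}$ and $\hDe=\hDe_{\Crit}$. In general
$\hDe_Z$ is smaller than the completion of $\De_Z$. For irreducible $Z$, let
$r(Z)$ be the generic rank of $f|_Z$. Then $r(Z)\le\dim\hDe_Z\le\dim\De_Z$.
We call $Z$ {\em regular} if $r(Z)=\dim\hDe_Z$.

\item For a radius or a polyradius $\rho$, put
$\|\sum F_\alpha x^\alpha\|_\rho:=\sum|F_\alpha|\rho^\alpha$. This norm is
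submultiplicative. For a vector we take the maximum over its entries.
\end{enumerate}

\subsection{The classical results that we use}\label{Sec.Classical}
\begin{enumerate}[\bf i.]
\item ({\em Artin approximation}, \cite{Artin}) A formal solution $\hat b(x)$
of convergent equations $F(x,b)=0$, with $\hat b(o)=0$, is approximated to
any order by convergent solutions.

Membership in an ideal or a submodule is converted into equations by adding
unknown coefficients. Constant terms of such auxiliary unknowns are removed
by a translation. We do both without further mention.

\item ({\em One-variable nested approximation}, \cite[Theorem 5.1]{DL},
\cite[\S5.3]{Rond}) Let $t$ be a single variable and $z$ a multivariable. A
formal solution $\hat a(t),\hat b(t,z)$ of convergent equations
$F(t,z,a,b)=0$, without constant terms, is approximated to any order by
convergent solutions $a(t),b(t,z)$.

\item ({\em Gabrielov's rank theorem}, \cite{Gabrielov.73},
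\cite[Theorem 1.4]{BCR}) If $Z$ is regular, then $\dim\De_Z=r(Z)$. Analytic
prime ideals stay prime after completion, so in this case $\hDe_Z$ is the
completion of $\De_Z$.

\item ({\em Izumi's inequality}, \cite{Izumi.86}) Let
$\psi:R_Z\to\CC\{u\}$ be an injective morphism of analytic algebras, of
generic rank $\dim Z$. There is $c\in\mathbb N$ such that
$\psi^{-1}(\cm^{ck})\subseteq\cm^k$ for all $k$.

\item ({\em Tougeron's implicit function theorem},
\cite[Chapter III, \S3]{Tougeron}) Let $g$ be a formal map whose ideal of
$m\times m$ Jacobian minors is $J\hR_X$. If $h\in\cm J^2\hR_X$, then
$g+h=g\circ\hPhi_X$ for a formal automorphism $\hPhi_X$.

\item ({\em Grauert's division}, \cite{Grauert}, \cite[\S2]{GP}) For an ideal
$\fa\subset R_X$ there is a linear map $\NF:R_X\to R_X$ with $\NF(\fa)=0$,
$F-\NF(F)\in\fa$ and $\NF(\cm^k)\subseteq\cm^k$. There are arbitrarily small
polyradii $\rho$ such that $\|\NF(F)\|_\rho\le2\|F\|_\rho$ for all $F$.

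\item ({\em Mycielski's theorem}, \cite[Theorem 19.1]{Kechris}) Let $\cV$ be
a non-empty Polish space without isolated points, and let
$\cE\subset\cV\times\cV$ be meagre. Then $\cV$ contains a Cantor set, no two
distinct points of which are related by $\cE$.
\end{enumerate}

\subsection{The number of conditions imposed by a subgerm}
\begin{Lemma}\label{Lem.Count}
\begin{enumerate}[1.]
\item Let $\fa\subseteq\cm\subset R_X$ be an ideal, and suppose $r(Z)\le r$
for every component $Z$ of $V(\fa)$. Then
$\dim_\CC R_Y/(f^\sharp)^{-1}(\fa+\cm^k)=O(k^r)$.
\item An irreducible germ $Z$ with $r(Z)\le1$ is regular.
\end{enumerate}
\end{Lemma}
Part 2 is well known. It comes out of the same argument.
\begin{proof}
\step1 Let $Z$ be irreducible. A chart of a resolution of $Z$ gives
$\psi:R_Z\to\CC\{u\}$ as in \S\ref{Sec.Classical}.iv. By that inequality
$\hat\psi$ is injective. Hence the local ring $A$ of $\hDe_Z$ is a subring of
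$\CC[\![u]\!]$. Order the monomials by degree and then lexicographically, and
denote by $\alpha(F)$ the least exponent of a series $F\neq0$.

Suppose $\alpha(F_1),\dots,\alpha(F_l)$ are linearly independent. Then some
$l\times l$ minor of $[u_j\partial_jF_i]$ has a non-zero coefficient at
$u^{\sum\alpha(F_i)}$. If all $F_i\in A$, the chain rule gives $l\le r(Z)$.
Thus the exponents of the elements of $A$ lie in a vector space of dimension
at most $r(Z)$. At most $(ck)^{r(Z)}$ of them are of degree less than $ck$.
Their number is the dimension of the image of $R_Y$ in $\CC\{u\}/\cm^{ck}$.
Now \S\ref{Sec.Classical}.iv gives part 1 for prime ideals.

If $r(Z)=0$, then $f|_Z=0$. If $r(Z)=1$, take a non-zero non-unit $F\in A$.
The exponents lie on one ray, so they form a finite union of sets
$\alpha(F_i)+\mathbb N\alpha(F)$, with $F_i\in A$. Cancelling the least terms
successively, we get $A=\sum\CC[\![F]\!]F_i$. Thus $\dim A=1$, proving
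part 2.

\step2 Let $\fp_i$ be the minimal primes of $\fa$. The ideal
$\fq:=\bigcap_i(f^\sharp)^{-1}(\fp_i+\cm^k)$ has colength $O(k^r)$. Some
product of $N$ of the $\fp_i$, with repetitions, lies in $\fa$. Hence
$f^\sharp(\fq^N)\subseteq\fa+\cm^k$, with $N$ independent of $k$. If
$\alpha$ is the least exponent of an element of $\fq$, then $N\alpha$ is that
of an element of $\fq^N$. Therefore
$\dim R_Y/\fq^N\le N^m\dim R_Y/\fq$.
\end{proof}

\subsection{Nested approximation along small subgerms}
Call an irreducible germ $Z\subseteq X$ {\em small} if $f|_Z$ is finite or
$r(Z)\le1$. In the second case $\dim\De_Z\le1$, by Lemma \ref{Lem.Count} and
\S\ref{Sec.Classical}.iii. Small germs are regular, and their irreducible
subgerms are small.

\begin{Lemma}\label{Lem.Nested}
Let $\fs\subseteq\cm\subset R_X$ be an ideal such that all the components of
$V(\fs)$ are small. Take a system of convergent equations
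\[
 P\big(y,a(y)\big)=0,\qquad Q\big(x,a(f(x)),b(x)\big)\equiv0\mod\fs .
\]
Every formal solution $\hat a(y),\hat b(x)$ without constant terms is
approximated to any order by convergent solutions.
\end{Lemma}
\begin{proof}
By primary decomposition, $\fs=\fs_1\cap\fs_2$ with proper ideals $\fs_i$,
where $R_X/\fs_1$ is finite over $R_Y$ and $f$ sends $V(\fs_2)$ into a curve.

\step1 Let $\{e_i\}\subset R_X$ generate $R_X/\fs_1$ over $R_Y$, and let
$\{\sigma_l\}$ generate $\fs_1$. Substitute
\[
 b=\sum c_i(f)e_i+\sum b'_l\sigma_l,
\]
with new unknowns $c_i(y)$, $b'_l(x)$. The formal solution can be written in
this form. Append the $c_i$ to the vector $a$. Modulo $\fs_1$ the series $Q$
does not depend on $b'$. By the Weierstrass finiteness theorem it is
congruent to $\sum Q_i(f(x),a)e_i$, with convergent $Q_i(y,a)$.

Thus $Q\equiv0$ mod $\fs_1$ means that $(Q_i(y,a(y)))_i$ belongs to the
$R_Y$-module of relations among the $e_i$. This holds both for convergent and
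for formal solutions. Add this condition to the equations $P=0$. It remains
to treat the case $\fs=\fs_2$.

\step2 Take a proper ideal $(q_\bullet)\subset R_Y$ with
$\dim R_Y/(q_\bullet)\le1$ and $f^\sharp(q_\bullet)\subseteq\fs$. After a
linear change, $R_Y/(q_\bullet)$ is generated over $\CC\{y_1\}$ by finitely
many elements $w_i\in R_Y$. Substitute
$a=\sum\alpha_i(y_1)w_i+\sum a'_lq_l$. We get a formal solution of the system
\begin{gather*}
 P\Big(y,\sum\alpha_i(y_1)w_i(y)+\sum a'_lq_l(y)\Big)=0,\\
 Q\Big(x,\sum\alpha_i(y_1)w_i(f(x)),b\Big)\in\fs+(y_1-f_1(x)),
\end{gather*}
in the variables $(y,x)$. By \S\ref{Sec.Classical}.ii it is approximated by
convergent solutions $\alpha(y_1)$, $a'(y,x)$, $b(y,x)$. Put $x=0$ in the
first equation and $y=f(x)$ in the second. Then $\alpha(y_1)$, $a'(y,0)$,
$b(f(x),x)$ give the required solution.
\end{proof}

\section{The obstruction to left-right approximation}

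\subsection{Formal symmetries of a map}\label{Sec.Symmetries}
The formal liftable vector fields form the $\hR_Y$-module
\[
 L:=\{\xi\in\hR_Y^m\ |\ \xi\circ f\in df\cdot\hR_X^n\}.
\]
Put $P_D:=R_Y/\cm^{D+1}$, identified with the space of polynomials of degree
at most $D$. Let $L_D\subseteq P_D^m$ be the image of $L$.

\begin{Lemma}\label{Lem.Codim}
There is $c>0$ such that $\dim_\CC P_D^m/L_D\ge cD^{\dim\hDe}$ for $D\gg1$.
\end{Lemma}
\begin{proof}
For $\xi_1,\dots,\xi_m\in L$ the Cauchy--Binet formula gives
$\det[\xi_1,\dots,\xi_m]\circ f\in J\hR_X$. Hence the zeroth Fitting ideal of
$\hR_Y^m/L$ vanishes on $\hDe$, and this module has dimension at least
$\dim\hDe$. The left side of the inequality is its Hilbert--Samuel function.
\end{proof}

The pairs of $k$-jets of automorphisms $(\Theta_X,\Theta_Y)$ with
$\Theta_Y\circ f\equiv f\circ\Theta_X$ mod $\cm^{k+1}$ form an algebraic
group $\Gamma_k$. For $k\ge D$ send such a pair to the $D$-jet of $\Theta_Y$.
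The images form a decreasing sequence of algebraic groups. Denote its stable
value by $H_D=H_D(f)$. It contains the $D$-jet of $\Theta_Y$ for every formal
symmetry $\Theta_Y\circ f=f\circ\Theta_X$. The map $H_D\to H_1$ is
surjective.

An element $\Theta\in H_D$ acts on $P_D$ by the operator $\Theta^\sharp$. We
need to pass from $H_D$ to $L_D$ uniformly in $D$.

\begin{Lemma}\label{Lem.Log}
Fix $\tau>0$ and give each $P_D$ the norm $\|\cdot\|_\tau$. There is $c>0$,
independent of $D$, such that if $\Theta\in H_D$ and
$\|\Theta^\sharp-1\|<c$, then $(\log\Theta^\sharp)(y)\in L_D$.
\end{Lemma}
\begin{proof}
\step1 Regard $H_D$ as an algebraic group of automorphisms of $P_D$. Its Lie
algebra $\fh_D$ consists of derivations. As the characteristic is zero,
$\fh_D$ is the image of $\operatorname{Lie}\Gamma_k$ for all $k\gg1$. Here
$\operatorname{Lie}\Gamma_k$ consists of the $k$-jets of pairs of vector
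fields $(\eta,\xi)$ that vanish at the origins and satisfy
$\xi\circ f\equiv df\cdot\eta$ mod $\cm^{k+1}$. The preimages of
$\delta\in\fh_D$ form an inverse system of non-empty finite-dimensional
affine spaces. Its limit is non-empty, whence $\delta(y)\in L_D$. So it
suffices to show that $\delta:=\log\Theta^\sharp$ lies in $\fh_D$.

\step2 Choose $c<\frac12$ such that the elements of $H_1$ within distance $c$
of the identity have their logarithms in $\fh_1$. The eigenvalues of
$\Theta^\sharp$ lie in the disc $|\lambda-1|<\frac12$, and for two of them
$\log(\lambda\mu)=\log\lambda+\log\mu$. By the Jordan decomposition, $\delta$
is therefore a derivation of $P_D$.

The eigenvalues of $\operatorname{ad}\delta$ have imaginary parts in
$(-\pi,\pi)$. Thus $\operatorname{ad}\delta$ is a polynomial in
$\exp(\operatorname{ad}\delta)=\operatorname{Ad}\Theta^\sharp$, and it
preserves $\fh_D$. This means that $\delta\in\operatorname{Lie}N$, where
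$N\subseteq\operatorname{Aut}(P_D)$ is the normalizer of the identity
component $H_D^0$.

By the choice of $c$ there is $\delta'\in\fh_D$ with the same linear part as
$\delta$. Then $\delta-\delta'$ is nilpotent. So the image $\bar\delta$ of
$\delta$ in the Lie algebra of the linear algebraic group $N/H_D^0$ is
nilpotent. But $\exp\bar\delta$ belongs to the finite group $H_D/H_D^0$. A
unipotent element of finite order is trivial. Hence $\bar\delta=0$, i.e.\
$\delta\in\fh_D$.
\end{proof}

\subsection{Splitting of the formal class}
\begin{Theorem}\label{Thm.Obstruction}
Let $f:X\to Y$ be an analytic map with $\dim\hDe>r(f)$. Then the analytic
maps formally equivalent to $f$ fall into continuum many analytic equivalence
classes. In particular, \LRAP fails for $f$.
\end{Theorem}
\begin{proof}
\step1 ({\em A family inside the formal class.}) Put $\fa:=\cm J^2$. Take
$\NF$ and $\rho$ as in \S\ref{Sec.Classical}.vi, with $\|f\|_\rho<\infty$.
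Let $\mathcal B\subset R_X^m$ be the Banach space defined by
$\|\cdot\|_{\rho/2}$. Give $\hR_Y^m$ the topology of coefficientwise
convergence. Let $\cV\subset\hR_Y^m\times\mathcal B$ be the closure of the
space of {\em polynomial points}
\[
 \big(G,\NF(G\circ f)\big),\qquad G\in\CC[y]^m,\quad G\in\cm^2 .
\]
This is a non-zero separable Fr\'echet space. For $v=(G,h)\in\cV$ define the
formal automorphism $\Phi_v:=\Id+G$ and the analytic map $f_v:=f+h$.

Ideals of $\hR_X$ are closed under coefficientwise convergence. Hence
$f_v\equiv\Phi_v\circ f$ mod $\fa\hR_X$. By \S\ref{Sec.Classical}.v, the map
$f_v$ is formally right equivalent to $\Phi_v\circ f$. So all the $f_v$ are
formally equivalent to $f$.

\step2 ({\em Reduction to bounded coordinate changes.}) For $j\ge1$ let
$\cA_j$ be the set of automorphisms $\Psi$ of $Y$ with
$\|\Psi\|_{1/j}\le j$ and $\|\Psi^{-1}\|_{1/j}\le j$. It is compact in the
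coefficientwise topology. Therefore the set
\[
 \cE_j:=\{(v,v')\ |\ \text{for some }\Psi\in\cA_j\text{ and all }D,
 \text{ the $D$-jet of }\Phi_{v'}^{-1}\circ\Psi\circ\Phi_v
 \text{ lies in }H_D(f)\}
\]
is closed in $\cV\times\cV$. If $f_v$ and $f_{v'}$ are analytically
equivalent, then $(v,v')\in\cE_j$ for some $j$, by Step 1. In view of
\S\ref{Sec.Classical}.vii, it is enough to prove that each $\cE_j$ has empty
interior.

Suppose the contrary. Then there are $j$, $v'$ and a neighborhood
$\mathcal U$ of a polynomial point $v_0$ with
$\mathcal U\times\{v'\}\subseteq\cE_j$. For each $v\in\mathcal U$ choose a
corresponding $\Psi_v\in\cA_j$. Put $f_0:=\Phi_{v_0}\circ f$. This map has
the same $J$, $r$ and $\dim\hDe$ as $f$, and $\|f_0\|_\rho<\infty$. Below,
$L_D$ and $H_D$ refer to $f_0$. Thus
$H_D=\Phi_{v_0}H_D(f)\Phi_{v_0}^{-1}$.

Fix $\tau:=1/(2j^3)$ and an integer $K\ge1$ with $2^K\ge\|f_0\|_\rho/\tau$.
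Let $D\to\infty$ and put $\ep:=D^{-m-3}$. All the implied constants below are
independent of $D$.

\step3 ({\em Many small perturbations.}) On $P_D^m$ take the Hermitian norm
$|G|^2:=\sum_{i,\alpha}|G_{i,\alpha}|^2\tau^{2|\alpha|}$. It satisfies
\begin{equation}\label{Eq.Norms}
 |G|=O(\|G\|_\tau),\qquad \|G\|_\tau=O(D^{m/2}|G|).
\end{equation}
Consider the vector space
\[
 V_D:=\{G\in P_D^m\ |\ G\perp L_D,\quad G\in\cm^2,\quad
 G\circ f_0\in\fa+\cm^{KD}\}.
\]
Lemmas \ref{Lem.Codim} and \ref{Lem.Count} give
$\dim V_D\ge cD^{\dim\hDe}-O(D^{r(f)})$. By our assumption,
$\dim V_D\ge c'D$ for some $c'>0$ and all $D\gg1$.

For $G\in V_D$ with $\|G\|_\tau\le1$ take the polynomial point
\[
 v(G):=v_0+\ep\big(G\circ\Phi_{v_0},\NF(G\circ f_0)\big),
 \qquad\text{so that}\quad \Phi_{v(G)}=(\Id+\ep G)\circ\Phi_{v_0}.
\]
We have $\|G\circ f_0\|_\rho\le2^{KD}$ and $\NF(G\circ f_0)\in\cm^{KD}$. Hence
$\|\NF(G\circ f_0)\|_{\rho/2}\le2$. Each fixed coefficient of
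$G\circ\Phi_{v_0}$ is bounded independently of $G$ and $D$. As $\ep\to0$, for
$D\gg1$ all the points $v(G)$ lie in $\mathcal U$.

By comparison of volumes, the $\|\cdot\|_\tau$-unit ball of $V_D$ contains at
least $2^{c'D}$ elements at mutual distances at least $\frac12$.

\step4 ({\em Few bounded coordinate changes.}) For $\Psi\in\cA_j$, the terms
of degree greater than $l$ contribute at most $j2^{-l}$ to $\|\Psi\|_\tau$.
So $\Psi$ is determined up to $\ep^2$ in this norm by $O(\log^mD)$ of the
bounded numbers $\Psi_{i,\alpha}\tau^{|\alpha|}$, each known up to a fixed
negative power of $D$. Hence $\cA_j$ is covered by $\exp O(\log^{m+1}D)$ sets
of diameter at most $\ep^2$.

For $D\gg1$ this number is less than $2^{c'D}$. We get $G_1,G_2$ in the unit
ball of $V_D$ such that, with $\Psi_i:=\Psi_{v(G_i)}$,
\begin{equation}\label{Eq.Pigeonhole}
 \|G_1-G_2\|_\tau\ge\tfrac12,\qquad \|\Psi_1-\Psi_2\|_\tau\le\ep^2 .
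\end{equation}
One has $\|\Psi_i\|_\tau\le1/(2j)$, and the derivatives of $\Psi_2^{-1}$ are
bounded in $\|\cdot\|_{1/(2j)}$ in terms of $j$. Therefore
$u:=\Psi_2^{-1}\circ\Psi_1-\Id$ satisfies $\|u\|_\tau=O(\ep^2)$. By the
definition of $\cE_j$, the group $H_D$ contains the $D$-jet of
\[
 \Theta:=(\Id+\ep G_2)^{-1}\circ(\Id+u)\circ(\Id+\ep G_1).
\]

\step5 ({\em The contradiction.}) For a vector $w\in\cm$ let
$T_w:=(\Id+w)^\sharp$, an operator on $P_D$. Applying it to monomials gives
$\|T_w-1\|\le(1+\|w\|_\tau/\tau)^D-1$. So $\|T_{\ep G_i}-1\|=O(D\ep)$ and
$\|T_u-1\|=O(D\ep^2)$. Since
$\Theta^\sharp=T_{\ep G_1}T_uT_{\ep G_2}^{-1}$, we obtain
\[
 \|\Theta^\sharp-1\|=O(D\ep),\qquad
 \log\Theta^\sharp=T_{\ep G_1}-T_{\ep G_2}+O(D^2\ep^2).
\]
For $D\gg1$ Lemma \ref{Lem.Log} applies, and
\[
 \xi:=(\log\Theta^\sharp)(y)=\ep(G_1-G_2)+O(D^2\ep^2)
 \quad\text{belongs to }L_D.
\]
But $G_1-G_2$ is orthogonal to $L_D$. Hence
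$\ep|G_1-G_2|\le|\xi-\ep(G_1-G_2)|=O(D^2\ep^2)$. By \eqref{Eq.Norms},
$\|G_1-G_2\|_\tau=O(D^{2+m/2}\ep)$, which tends to zero. This contradicts
\eqref{Eq.Pigeonhole}.
\end{proof}

\section{The criterion for mild maps}

\subsection{Mild maps}
By an associated component of $\cC$ we mean the germ defined by an associated
prime of this module. The irreducible components of $\Crit$ are among these.
A {\em fold component} is an irreducible component of $\Crit$ in which the
folds are dense.

\begin{Definition}\label{Def.Mild}
A map $f$ is called mild if every associated component of $\cC$ is either
small, or a fold component, or the whole of $X$.
\end{Definition}

\begin{Example}\label{Ex.Mild}
\begin{enumerate}[\bf i.]
\item A map of finite singularity type is finite on $\Crit$, hence mild.
\item If $n\le2$, then every irreducible $Z\subsetneq X$ is small. So $f$ is
mild.
\item Let $n\ge m$ and suppose the folds are dense in $\Crit\setminus V(f)$.
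Then $\Crit$ has codimension $n-m+1$ outside of $V(f)$. There the
Buchsbaum--Rim complex resolves $\cC$, so $\cC$ is Cohen--Macaulay,
\cite[\S A2.6]{Eisenbud}. Thus an associated component either is a fold
component or lies in $V(f)$, and $f$ is mild.
\item Let $n<m$, $f\ne0$, and suppose that outside of $V(f)$ the
non-immersive points have codimension at least two. Then $\cC$ has projective
dimension at most one, so its associated primes have height at most one. An
associated hypersurface consists of non-immersive points, hence lies in
$V(f)$. Again $f$ is mild.
\item Take any $f\ne0$, and let $M$ run over the $m\times m$ matrices of
polynomials of degree at most two. At a point outside of $V(f)$, the $2$-jet
of $Mf$ is a submersive function of $M$. By the transversality theorem, $Mf$
satisfies iii or iv for almost all $M$. In this sense the general member of
every contact class is mild.
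\end{enumerate}
\end{Example}

\subsection{The criterion}
\begin{Theorem}\label{Thm.Criterion}
For a mild map $f$ the following conditions are equivalent.
\begin{enumerate}[1.]
\item \LRAP holds for $f$.
\item Every analytic map formally equivalent to $f$ is analytically
equivalent to $f$.
\item The formal class of $f$ contains fewer than continuum many analytic
classes.
\item $\dim\De=r(f)$.
\item All the irreducible components of $\Crit$ are regular.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly $1\Rightarrow2\Rightarrow3$. Small components of $\Crit$ are regular.
A component $Z$ that is not small is either $X$, or a fold component, with
$r(Z)=m-1$. In both cases $r(Z)=r(f)$. So if 5 fails, then
$\dim\De\ge\dim\hDe>r(f)$. This gives $4\Rightarrow5$, and by Theorem
\ref{Thm.Obstruction} also $3\Rightarrow5$. The implication $5\Rightarrow4$
is \S\ref{Sec.Classical}.iii.

It remains to prove $5\Rightarrow1$. Let $\hPhi_Y\circ f=\tf\circ\hPhi_X$.
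The objects attached to $\tf$ are marked by a tilde.

\step1 Let $\Der_{Y,\De}\subseteq R_Y^m$ be the module of vector fields that
preserve the ideal of $\De$. Let $\cC'\subseteq\cC$ be the $R_X$-submodule
generated by the classes of $\xi\circ f$, for $\xi\in\Der_{Y,\De}$. Put
$S:=\{o\}\cup\operatorname{Supp}\cC'$, a reduced germ with ideal $I_S$.
{\em We claim that the components of $S$ are small.}

The components of $\operatorname{Supp}\cC'$ are associated components of
$\cC$. So we must show that $\operatorname{Supp}\cC'$ does not contain a
component $Z$ of $\Crit$ that is $X$ or a fold component. By 4 and 5, $\De_Z$
is an irreducible component of $\De$, of dimension $r(Z)$. Therefore a
general point $x\in Z$ is sent to a smooth point of $\De$, at which $\De$ has
dimension $r(Z)$.
\begin{itemize}
\item If $Z=X$, then near $x$ the map $f$ is a submersion onto $\De$. Every
vector field tangent to $\De$ lifts near $x$.
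\item If $x$ is a fold, then in the normal form $\De=\{y_m=0\}$. For $\xi$
tangent to $\De$ one has $\xi_m\circ f\in(x_m,\dots,x_n)$. Thus $\xi\circ f$
lies in the image of $df$.
\end{itemize}
In both cases $\cC'$ vanishes near $x$, which proves the claim.

A power of $I_S$ annihilates $\cC'$. By the Artin--Rees lemma we can fix
$N\ge1$ with
\begin{equation}\label{Eq.AR}
 \hat\cC'\cap I_S^N\hat\cC=0 .
\end{equation}

\step2 The formal equivalence identifies the completed critical modules of
$f$ and $\tf$. Hence it identifies the completed components of the critical
loci, their generic ranks and their formal images. So all the components of
$\Crit(\tf)$ are regular. By \S\ref{Sec.Classical}.iii, $\hPhi_Y$ sends the
completion of $\De$ onto that of $\tilde\De$. By flatness, the completion of
$\Der_{Y,\De}$ consists of all the formal vector fields that preserve the
completed ideal of $\De$, and similarly for $\tilde\De$. Thus the completions
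of $\cC'$ and $\tilde\cC'$ are identified too, and $\hPhi_X$ sends the
completion of $S$ onto that of $\tilde S$.

Therefore $(\hPhi_X,\hPhi_Y)$ is a formal solution of the system
\begin{equation}\label{Eq.System}
 \Phi_Y^\sharp(I_{\tilde\De})\subseteq I_\De,\qquad
 \Phi_X^\sharp(I_{\tilde S})\subseteq I_S,\qquad
 \Phi_Y\circ f\equiv\tf\circ\Phi_X\mod I_S^N .
\end{equation}
The second condition can be tested modulo $I_S^N$. So Lemma \ref{Lem.Nested}
applies, with $\fs=I_S^N$. For any $k\ge1$ it gives analytic automorphisms
$\Phi_X,\Phi_Y$ that satisfy \eqref{Eq.System} and have the same $k$-jets as
$\hPhi_X,\hPhi_Y$.

\step3 Put $\Theta_X:=\hPhi_X^{-1}\circ\Phi_X$ and
$\Theta_Y:=\hPhi_Y^{-1}\circ\Phi_Y$. Their $k$-jets are the identity, and they
preserve the completions of $S$ and $\De$ respectively. So the formal vector
fields $\eta:=\log\Theta_X^\sharp$ and $\xi:=\log\Theta_Y^\sharp$ are defined.
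The field $\xi$ lies in $\cm^{k+1}$ and is tangent to $\De$.

By \eqref{Eq.System}, $f^\sharp\Theta_Y^\sharp=\Theta_X^\sharp f^\sharp$ as
maps $\hR_Y\to\hR_X/I_S^N\hR_X$. Passing to logarithms gives
$\xi\circ f\equiv df\cdot\eta$ mod $I_S^N$. Thus the class of $\xi\circ f$
lies in $\hat\cC'\cap I_S^N\hat\cC$, and it vanishes by \eqref{Eq.AR}. Hence
$\xi\circ f=df\cdot\eta'$ for a formal vector field $\eta'$. By Artin--Rees we
can take $\eta'\in\cm^{k-c}$, where $c$ depends on $f$ only.

For $k\ge c+2$ let $\Theta'_X$ be the time-one flow of $\eta'$. Then
$\Theta_Y\circ f=f\circ\Theta'_X$, and so
\[
 \Phi_Y\circ f=\hPhi_Y\circ\Theta_Y\circ f=\tf\circ(\hPhi_X\circ\Theta'_X).
\]
The left side is convergent. By \S\ref{Sec.Classical}.i we can replace
$\hPhi_X\circ\Theta'_X$ by an analytic automorphism with the same $k$-jet.
The resulting solution of \eqref{Eq.LR} agrees with $(\hPhi_X,\hPhi_Y)$ modulo
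$\cm^{k-c}$.
\end{proof}

\begin{Corollary}\label{Cor.Criterion}
\begin{enumerate}[1.]
\item A map $(\CC^2,o)\to(\CC^m,o)$ satisfies \LRAP if and only if its image
lies in an analytic germ of dimension at most two.
\item Let $n\ge m$ and suppose the folds are dense in $\Crit\setminus V(f)$.
Then \LRAP holds if and only if the critical values of $f$ lie in an analytic
hypersurface germ.
\item If all the components of $\Crit$ are small, then \LRAP holds.
\end{enumerate}
\end{Corollary}
Part 3 contains the known case of finite singularity type. It also applies
whenever $n=1$ or $m\le2$, which explains the restrictions on dimensions in
\S\ref{Sec.Converse}.

\begin{Example}\label{Ex.Nonmild}
({\em Mildness cannot be omitted.}) Integration by parts gives Hermite's
identity
\[
 \frac{v^{2j+1}}{j!}\int_0^1t^j(1-t)^je^{tv}dt=A_j(v)+B_j(v)e^v,
\]
where $A_j,B_j$ are polynomials of degree at most $j$ and
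$|B_j(0)|=(2j)!/j!$. Put $\hat a:=\sum_{j\ge1}y_1^jA_j(y_2/y_1)$ and
$\hat b:=\sum_{j\ge1}y_1^jB_j(y_2/y_1)$. Then $\hat b$ diverges, while
$c:=\hat a(u,uv)+\hat b(u,uv)e^v$ converges. Take the maps
$(\CC^5,o)\to(\CC^5,o)$ given by
\[
 f=(u,\ uv,\ s,\ se^v+s^2w_1,\ s^2w_2),\qquad \tf=f+(0,0,0,0,sc).
\]
They are formally equivalent, via $y_5\mapsto y_5+\hat ay_3+\hat by_4$ and
$w_2\mapsto w_2+\hat b(u,uv)w_1$. For both maps the components of $\Crit$ are
$\{s=0\}$ and $\{u=0\}$. These are regular, of ranks $2$ and $3$.

Along $\{s=0\}$ the image of $df$ is annihilated by $dy_5$. An analytic
equivalence would give an analytic form $\sum\omega_idy_i$, non-zero at $o$,
with the same property for $\tf$. Restrict the $\omega_i$ to the
$(y_1,y_2)$-plane and put $(y_1,y_2)=(u,uv)$. One gets $\omega_1=\omega_2=0$
and
\[
 (\omega_3+\omega_5\hat a)+(\omega_4+\omega_5\hat b)e^v=0.
\]
Expand in powers of $u$. As $e^v$ is not rational, both brackets vanish. As
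$\hat b$ diverges, $\omega_5=0$. Then all the $\omega_i$ vanish on the plane,
a contradiction. So \LRAP fails for $f$.
\end{Example}

\begin{Remark}
Theorems \ref{Thm.Obstruction} and \ref{Thm.Criterion} hold for real-analytic
maps and real equivalences, with $\Crit$, $\De$, $r(f)$ and mildness taken
for the complexification. In the first proof one uses real polynomials $G$;
the space $V_D$ is invariant under conjugation. In the second proof all the
ideals and modules can be taken over $\RR$, where
\S\ref{Sec.Classical}.i and ii remain valid.
\end{Remark}

\section{Jets, unfoldings and contact classes that guarantee approximation}
\label{Sec.Converse}

Since $r(f)<m$, Theorem \ref{Thm.Obstruction} applies to every map with
$\dim\hDe=m$. In this section we construct such maps.

\subsection{Maps with formally dense critical values}
Let $f$ be holomorphic on a ball $U$ centred at $o$. Take the affine Banach
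space of bounded holomorphic $m\times m$ matrices on $U$ with a prescribed
$k$-jet at $o$. Let $\cM$ be a non-empty open subset of it, whose elements are
invertible at all points of $U$. For $M\in\cM$ consider the condition
\begin{equation}\label{Eq.Star}
 \text{the closure of }\Crit(Mf)\setminus V(f)\text{ meets }
 V(f)\setminus\{o\}\text{ arbitrarily close to }o.
\end{equation}

\begin{Lemma}\label{Lem.Generic}
If \eqref{Eq.Star} holds for all $M\in\cM$, then $\dim\hDe(Mf)=m$ for all $M$
outside of a meagre subset of $\cM$.
\end{Lemma}
\begin{proof}
\step1 Put $g=Mf$. Suppose a non-zero formal series vanishes on $\hDe(g)$.
Let $Q$ be its lowest homogeneous part, of degree $d$. Then
$Q\circ g\in I_{\Crit(g)}+(g)^{d+1}$, first in $\hR_X$ and then, by faithful
flatness, in $R_X$. Normalize $Q$ to have norm one. For some integer $c\ge1$
we get
\begin{equation}\label{Eq.Cone}
 |Q(g(x))|\le c|g(x)|^{d+1}\qquad\text{for all }x\in\Crit(g)
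 \text{ with }|x|<1/c .
\end{equation}
Fix $d,c$. It suffices to prove that the set $\cM_{d,c}$ of those $M$ for
which \eqref{Eq.Cone} holds, for some form $Q$ of degree $d$ and norm one, is
nowhere dense.

\step2 Start from any $M\in\cM$. Let $N$ be the dimension of the space of
forms of degree $d$. By \eqref{Eq.Star} there are distinct points
$z_1,\dots,z_N\in V(f)$, with $0<|z_i|<1/c$, and critical points
$x_{i,l}\notin V(f)$ of $g$ that tend to $z_i$ as $l\to\infty$. We can assume
that $g(x_{i,l})/|g(x_{i,l})|$ tends to a vector $q_i$. Choose constant
matrices $A_i$, as close to $1$ as we wish, such that no non-zero form of
degree $d$ vanishes at all the points $A_iq_i$.

By Hermite interpolation, for $l\gg1$ there are polynomial matrices $A^{(l)}$
of bounded degree with
\[
 A^{(l)}\equiv1\bmod\cm^{k+1},\qquad A^{(l)}(x_{i,l})=A_i,\qquad
 dA^{(l)}(x_{i,l})=0 .
\]
The points $o,z_1,\dots,z_N$ are distinct, so we can ensure
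$\sup_U|A^{(l)}-1|=O(\max_i|A_i-1|)$, uniformly in $l$. Thus $A^{(l)}M$ stays
in any prescribed neighborhood of $M$. The points $x_{i,l}$ are critical for
$g_l:=A^{(l)}g$, and $g_l(x_{i,l})\to0$. By the choice of $A_i$, for $l\gg1$,
\begin{equation}\label{Eq.Violation}
 \min_{\|Q\|=1}\ \max_i\ \frac{|Q(g_l(x_{i,l}))|}{|g_l(x_{i,l})|^{d+1}}>c .
\end{equation}

\step3 Fix such an $l$. The inequality \eqref{Eq.Violation} survives small
changes of the map and of the points. If $n<m$, all points are critical, so a
neighborhood of $A^{(l)}M$ misses $\cM_{d,c}$.

Let $n\ge m$. As $f(x_{i,l})\ne0$, the $2$-jets of $g_l$ at these $N$ points
can be varied freely by varying the matrix. Folds are dense among singular
$2$-jets, so a further small change makes all the $x_{i,l}$ folds. Folds
persist under small perturbations. Again we get an open set that misses
$\cM_{d,c}$.
\end{proof}

\begin{Example}\label{Ex.Generic}
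Suppose $1\le\dim(\Crit\cap V(f))<\min(n,m-1)$. The set $\Crit\cap V(f)$ does
not change when $f$ is replaced by $Mf$. The determinantal locus $\Crit(Mf)$
has dimension at least $\min(n,m-1)$ at each of its points. So \eqref{Eq.Star}
holds for every $M$. Thus \LRAP {\em fails for a Baire-generic map $Mf$ with
the given central fibre.}
\end{Example}

\subsection{Finite singularity type}
\begin{Theorem}\label{Thm.Converse}
Let $n\ge2$ and $m\ge3$. For an analytic map $f:X\to Y$ the following
conditions are equivalent.
\begin{enumerate}[1.]
\item $f$ is of finite singularity type.
\item For some $k$, \LRAP holds for all analytic maps with the same $k$-jet
as $f$.
\item \LRAP holds for every analytic unfolding $(x,t)\mapsto(f_t(x),t)$ of
$f=f_0$.
\end{enumerate}
Conditions 1 and 3 are equivalent for all $n,m$.
\end{Theorem}
\begin{proof}
Condition 1 says that $J+(f)$ contains a power of $\cm$. By Nakayama's lemma
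this depends on a finite jet of $f$. It also passes to unfoldings. So 1
implies 2 and 3, by Corollary \ref{Cor.Criterion}.3.

Now suppose 1 fails, and take an irreducible curve-germ
$\gamma\subseteq\Crit\cap V(f)$.
\begin{itemize}
\item ({\em Jets.}) Given $k$, let $\{h_i\}$ generate $\cm^{k+1}I_\gamma^2$.
Put $g:=f+\sum c_ih_i$, with $c_i\in\CC^m$. Outside of $\gamma$ some $h_i$ is
non-zero. By Sard's theorem, for almost all $c_\bullet$ the origin is a
regular value of $g$ on the complement of $\gamma$. Along $\gamma$ the
$1$-jets of $g$ and $f$ coincide. Hence $\Crit(g)\cap V(g)=\gamma$. Apply
Example \ref{Ex.Generic} to $g$, with matrices $M\equiv1$ mod $\cm^{k+1}$. We
get a map that violates \LRAP and has the same $k$-jet as $f$.

\item ({\em Unfoldings.}) Take a linear function $v(x)$ that is not constant
on $\gamma$, and numbers $\alpha_1,\beta_1,\dots,\alpha_m,\beta_m$ that are
linearly independent over $\mathbb Q$. For $s,t\in\CC^m$ put
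\[
 F(x,s,t):=\big(\{f_j(x)+s_je^{\alpha_jv}+t_je^{\beta_jv}\}_j,\ s,\ t\big).
\]
Consider the points with $x\in\gamma$, $s_j=\beta_ju_je^{-\alpha_jv}$ and
$t_j=-\alpha_ju_je^{-\beta_jv}$, where $u\in(\CC^m,o)$. There the
$x$-derivatives of the added terms vanish, so these points are critical.
Their images have the coordinates
\[
 y_j=(\beta_j-\alpha_j)u_j,\qquad s_j=\beta_ju_je^{-\alpha_jv},\qquad
 t_j=-\alpha_ju_je^{-\beta_jv}.
\]
A monomial $y^as^bt^c$ becomes a non-zero multiple of
$u^{a+b+c}e^{-(b\cdot\alpha+c\cdot\beta)v}$. For a fixed $a+b+c$ there are
finitely many such monomials, and their exponentials are linearly independent
on $\gamma$. So no non-zero formal series vanishes on $\hDe(F)$, and \LRAP
fails for $F$.\qedhere
\end{itemize}
\end{proof}

E.g.\ the flat map $(v,w,s,t)\mapsto(w^2+se^v+te^{\sqrt2v},s,t)$ has continuum
many analytic classes in its formal class.

\subsection{Contact classes}
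Up to analytic right equivalence, the maps contact equivalent to $f$ are the
maps $Mf$, with $M\in GL_m(R_X)$. We use the function $\kappa$ of
\eqref{Eq.kappa}. Inequalities between $|f|$ and $\nu$ are familiar from the
theory of Milnor fibrations, see e.g.\ \cite{Massey}.

\begin{Theorem}\label{Thm.Contact}
Let $m\ge3$ and $f\ne0$. The property \LRAP holds for all maps contact
equivalent to $f$ if and only if $\kappa(z)\to0$ as $z\to o$ in
$V(f)\setminus\{o\}$. (For $V(f)=\{o\}$ this condition is empty.)
\end{Theorem}
\begin{proof}
A point $x$ is critical for $Mf$ exactly when, for some row $\lambda\ne0$,
\begin{equation}\label{Eq.Critical}
 \lambda\cdot df(x)+\lambda\cdot M^{-1}(x)\,dM(x)\cdot f(x)=0 .
\end{equation}

\step1 Suppose $\kappa(z)\to0$, and fix $M$. By \eqref{Eq.Critical},
$\nu\le C|f|$ on $\Crit(Mf)$ near $o$, for a constant $C>0$. Let $Z$ be a
component of $\Crit(Mf)$ that is not contained in $V(f)$. Then
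$\kappa\ge1/C$ on $Z\cap V(f)$. Hence $Z\cap V(f)=\{o\}$, and $Mf$ is finite
on $Z$. So all the components of $\Crit(Mf)$ are small, and Corollary
\ref{Cor.Criterion}.3 applies.

\step2 Now suppose $\kappa(z_j)>1/C$ for a sequence $z_j\to o$ in
$V(f)\setminus\{o\}$. Each $z_j$ is a limit of points $x\notin V(f)$ that
carry unit rows $\lambda$ with $|\lambda\cdot df(x)|\le C|f(x)|$. Pass to
subsequences so that $\lambda$, $f/|f|$ and $\lambda\cdot df/|f|$ converge,
first for each $j$ and then as $j\to\infty$. Choose indices $a,b$ such that
the final limits of $\lambda_a$ and of $f_b/|f|$ are non-zero.

Let $W$ be the closure of the set
\[
 \{(x,\lambda,p,\omega)\ |\ f_b(x)\ne0,\quad\lambda_a=1,\quad
 p=f(x)/f_b(x),\quad\omega=\lambda\cdot df(x)/f_b(x)\}.
\]
It is an analytic set of pure dimension $n+m-1$. Its hypersurface
$E:=\{f_b=0\}$ has pure dimension $n+m-2$. It lies over $V(f)$, because
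$f=f_bp$ on $W$. After rescaling, the limits above give points of $E$ over
the $z_j$, which converge to a point $e=(o,\lambda^0,p^0,\omega^0)$. So the
germ $(E,e)$ has a component $E'$ that is not contained in $\{x=o\}$. Put
$E'_o:=E'\cap\{x=o\}$. Then $\dim E'_o\le n+m-3$.

For a matrix $M$ define, where $M$ is invertible,
\[
 \sigma_M:=\omega+\lambda\cdot M^{-1}dM\cdot p:\ W\to\CC^n,\qquad
 \Sigma_M:=\sigma_M^{-1}(0).
\]
By \eqref{Eq.Critical}, the set $\Sigma_M\setminus E$ lies over
$\Crit(Mf)\setminus V(f)$.

\step3 Let $T$ be the affine space of polynomial matrices of degree at most
three with $M(o)=1$ and $\sigma_M(e)=0$. It is non-empty, as
$\lambda^0,p^0\neq0$. For a point $w=(x,\lambda,p,\omega)\ne e$ the condition
$\sigma_M(w)=0$ defines a subset of $T$ that is empty or of codimension $n$.
Indeed:
\begin{itemize}
\item If $x\ne o$, then the $1$-jet of $M\in T$ at $x$ is arbitrary.
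\item If $x=o$ and $(\lambda,p)\ne(\lambda^0,p^0)$, then the functionals
$A\mapsto\lambda Ap$ and $A\mapsto\lambda^0Ap^0$ are linearly independent, by
the normalization $\lambda_a=p_b=1$.
\item If $x=o$ and $(\lambda,p)=(\lambda^0,p^0)$, then
$\sigma_M(w)=\omega-\omega^0\ne0$.
\end{itemize}
Let $F$ be $E$ or $E'_o$. The set of pairs
$(w,M)\in(F\setminus\{e\})\times T$ with $\sigma_M(w)=0$ thus has dimension at
most $\dim F+\dim T-n$. For almost all $M$, its fibre has dimension at most
$\dim F-n$. As $m\ge3$, for such $M$ we get
\begin{equation}\label{Eq.Dimensions}
 \dim_e(\Sigma_M\cap E)\le m-2,\qquad \dim_e(\Sigma_M\cap E'_o)\le m-3 .
\end{equation}

Fix one such matrix, and a small ball $U$ on whose closure it is invertible.
The bounds \eqref{Eq.Dimensions} hold on a neighborhood $\cM$ of this matrix,
among the bounded holomorphic matrices on $U$ with the same $1$-jet at $o$.
To see this, cut $F$ by an affine subspace through $e$, of codimension $m-2$,
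resp.\ $m-3$, so that $e$ becomes an isolated zero of $\sigma_M$. After a
small perturbation there are still no zeros on a small sphere around $e$ in
this section. The zeros inside the sphere form a compact analytic set, hence
a finite set.

\step4 Let $M\in\cM$. The set $\Sigma_M$ contains $e$ and is defined in $W$
by $n$ equations. Thus $\dim_e(\Sigma_M\cap E')\ge m-2$. By the second bound
in \eqref{Eq.Dimensions}, there are points of $\Sigma_M\cap E'$ with $x\ne o$
arbitrarily close to $e$. Moreover, $\Sigma_M$ has dimension at least $m-1$ at
each of its points. By the first bound, the points just found are limits of
points of $\Sigma_M\setminus E$. This is \eqref{Eq.Star}. By Lemma
\ref{Lem.Generic} and Theorem \ref{Thm.Obstruction}, \LRAP fails for some map
$Mf$.
\end{proof}

\begin{Example}
Let $m\ge3$ and $f=x_0\cdot(x_1,\dots,x_m):(\CC^{m+1},o)\to(\CC^m,o)$. This
map is not of finite singularity type. Here $\nu\ge|x_0|$, so
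$\kappa(z)\le|z|$, and \LRAP holds on the whole contact class. Yet by Theorem
\ref{Thm.Converse} it is lost under suitable perturbations of arbitrarily
high order.
\end{Example}

\end{document}
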